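\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hh}{\hat h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Zero-noise limits for periodically forced Burgers and Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the zero-noise limits of the stationary measures of the inviscid Burgers equation on a torus, driven by a time-periodic force and a weak white noise. When the Aubry set consists of finitely many periodic orbits which the noise distinguishes, every limit is the stationary law of a reflected Brownian motion on a polytope of weak KAM solutions. On the circle, for a generic periodic force, the limit exists for every mean velocity. Inside the plateau of a non-integer rotation number it is carried by subharmonic solutions, so it is singular to every vanishing viscosity limit. We also give a smooth force for which the limit does not exist.
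\end{abstract}

\section{Introduction}

When a dynamical system has many invariant measures, a rule attributed to Kolmogorov selects among them: add a small noise, take a stationary measure, and let the noise tend to zero (\cite{ER}). We study this rule for the inviscid Burgers equation
\begin{equation}\label{eq:burgers}
\partial_tu+(u\cdot\nabla)u=-\nabla U(t,x)+\ep\nabla\big(F(x)\cdot\dot W(t)\big),\qquad x\in\T^d,
\end{equation}
where $U$ is $1$-periodic in time and $\dot W$ is a white noise. For $\ep=0$ there can be a continuum of time-periodic solutions with the same mean velocity. Their period can exceed that of the force (Fathi and Mather \cite{FM}). On the circle, every solution converges to a periodic one (Bernard \cite{Be02,Be05}, Bernard and Roquejoffre \cite{BR}).

The selection problem has been studied for two other regularizations. Jauslin, Kreiss and Moser \cite{JKM} asked which solution is obtained by vanishing viscosity. Answers for hyperbolic Aubry sets are given by Bessi \cite{Bessi}, Anantharaman et al.\ \cite{AIPS}, and Guerra and S\'anchez-Morgado \cite{GS}. Liu, Tran and Yu \cite{LTY} recently showed that this limit can fail to exist. The vanishing discount limit exists for convex coercive Hamiltonians (Davini et al.\ \cite{DFIZ}). Noise acting on the characteristics, as in Gao and Liu \cite{GL}, leads to the viscous problem. In each of these cases a single solution is selected.

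For a random force of fixed intensity, the ergodic theory is due to E et al.\ \cite{EKMS}, Iturriaga and Khanin \cite{IK}, and Dirr and Souganidis \cite{DS}. To our knowledge, the limit $\ep\to0$ in \eqref{eq:burgers} has not been determined in any case where the unperturbed equation has more than one periodic solution of the given mean.

In this paper we determine it when the Aubry set is a finite union of periodic orbits, with no hyperbolicity assumption. In general the noise selects a probability distribution on solutions. On the time scale $\ep^{-2}$, the values of the velocity potential on the orbits move as correlated Brownian motions, and the Peierls barriers between the orbits act as reflecting walls. Each orbit also has a drift, equal to the action that a minimizer saves by fluctuating around it.

Selection through a limiting diffusion was carried out for a finite-dimensional system by Mattingly and Pardoux \cite{MP}. With two orbits, our limiting process is the Brownian motion reflected in an interval that describes the random field Ising chain (Collin, Giacomin and Hu \cite{CGH}). To pass from finite slow times to stationary measures we use the narrow places of \cite{IK}. We use them as Hoang \cite{Hoang} does, to show that a solution on an infinite time interval depends continuously on the driving path.

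Section 2 studies the limiting process. Section 3 formulates the problem and identifies all the zero-noise limits (Theorem \ref{thm:main}). Section 4 treats Aubry sets consisting of one orbit, for which the limit always exists (Theorem \ref{thm:single}). It then solves the problem on the circle for generic forces and all mean velocities (Theorem \ref{thm:circle}). Section 5 considers several orbits. The limit exists, with explicit drifts, if they are nondegenerate (Theorem \ref{thm:nondeg}), and may fail to exist otherwise (Theorem \ref{thm:counter}). The technical proofs are collected in section 6.

The letter $C$ stands for positive constants that are independent of $\ep$ and of the noise, and may change from line to line. Curves are of class $H^1$. Closed curves have integer periods.

\section{Reflected Brownian motions in min-plus form}

\subsection{Problem formulation}

Let $I$ be a finite set, and let the costs $c_{ij}$, $i,j\in I$, satisfy
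\begin{equation}\label{eq:costs}
c_{ii}=0,\qquad c_{ik}\le c_{ij}+c_{jk},\qquad c_{ij}+c_{ji}>0\ \ (i\ne j).
\end{equation}
An \emph{itinerary} from $i$ to $j$ on $[s,t]$ consists of states $i=i_0,\dots,i_n=j$, with consecutive states distinct, and times $s=s_0\le\dots\le s_{n+1}=t$. For a continuous path $X$ in $\R^I$, its action is
\[
\sum_{l=0}^n\big(X_{i_l}(s_{l+1})-X_{i_l}(s_l)\big)+\sum_{l=1}^nc_{i_{l-1}i_l}.
\]
Let $G_{s,t}(i,j)$ be the infimum of the action. We write $G^\delta_{s,t}$ when $\delta\in\R$ is added to the cost of every jump. Clearly $G_{r,t}(i,k)=\min_j\{G_{r,s}(i,j)+G_{s,t}(j,k)\}$ for $r\le s\le t$.

Put $w_j=|I|^{-1}\sum_kc_{kj}$. By \eqref{eq:costs}, $c_{ij}-(w_j-w_i)\ge(c_{ij}+c_{ji})/|I|$. Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:jumps}
\text{$n$ consecutive jumps cost at least $\kappa n-C$.}
\end{equation}
On a compact interval, a continuous path satisfies $|X_i(t)-X_i(s)|\le\kappa/4+C_X|t-s|$ for some $C_X$. So itineraries with bounded action have a bounded number of jumps, and the infimum is attained.

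The next lemma allows some drifts to become infinite.

\begin{lemma}\label{lem:cont}
Let $X^n(s)=Z^n(s)+m^ns$, where the continuous paths $Z^n$ converge to $Z$ locally uniformly and $0\le m^n_i\to m_i\in[0,\infty]$. Suppose that $I'=\{i:m_i<\infty\}$ is not empty. Let $\delta_n\to0$ and $T_n\to T>0$. Then, with $G^{\delta_n}$ computed from $X^n$,
\[
G^{\delta_n}_{0,T_n}(i,j)\to\min_{k,l\in I'}\{c_{ik}+G'_{0,T}(k,l)+c_{lj}\},
\]
where $G'$ is computed on $I'$ from the path $Z(s)+ms$.
\end{lemma}

\begin{proof}
The upper bound follows by testing with a fixed itinerary. For large $n$, all increments of $Z^n_i$ on $[0,T_n]$ are bounded by $\kappa/2+C_Z|t-s|$, and $|\delta_n|\le\kappa/4$. By \eqref{eq:jumps}, optimal itineraries have a bounded number of jumps, and the time they spend outside $I'$ tends to zero. Along a subsequence their states are fixed and their times converge. Drop the nonnegative drift terms of the states outside $I'$ and pass to the limit. These states are then visited for zero time. Except for the first and the last, they can be removed by the triangle inequality. This gives the lower bound.
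\end{proof}

\subsection{The stationary process}

Now let $X$ be a Brownian motion in $\R^I$ with drift $m\in\R^I$ and covariance matrix $\Sigma$.

\begin{assumption}\label{ass:sigma}
For $i\ne j$, $\sigma_{ij}^2:=\Sigma_{ii}+\Sigma_{jj}-2\Sigma_{ij}>0$.
\end{assumption}

Let $\Delta=\{y\in\R^I:y_j-y_i\le c_{ij}\text{ for all }i,j\}$. For $Y(0)\in\Delta$ define
\[
Y_j(t)=\min_i\{Y_i(0)+G_{0,t}(i,j)\}.
\]
Modulo the addition of a constant to all coordinates, $Y$ is a Markov process on the compact polytope $\Delta/\R$.

By \eqref{eq:jumps}, $G_{s,t}(i,j)\to c_{ij}$ as $t-s\to0$, so $Y$ is continuous. The process $Y_j-X_j$ is nonincreasing, since an itinerary may stay at $j$. It is constant on any interval where $Y_j<Y_i+c_{ij}$ for all $i\neq j$, since an optimal itinerary ending at $j$ cannot make its last jump there. Thus $Y$ is a Brownian motion in $\Delta$, reflected on the face $y_j-y_i=c_{ij}$ in the direction $-e_j$.

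We call $[s,t]$ a \emph{narrow place} if $G_{s,t}(i,j)$ is the sum of a function of $i$ and a function of $j$. After a narrow place, $Y$ modulo constants no longer depends on its initial value. An interval containing a narrow place is itself narrow.

\begin{lemma}\label{lem:narrow}
Under Assumption \ref{ass:sigma}, $[0,1]$ is a narrow place with probability $p_0>0$.
\end{lemma}

\begin{proof}
The range of $\Sigma$ lies in none of the hyperplanes $v_i=v_j$, so it contains a vector $v$ with distinct coordinates. Fix $\theta>0$. For large $\lambda$, some coordinate $i_*$ of $\bar v=m+\lambda v$ is smaller than all the others by at least $\theta$. With positive probability, $|X(s)-X(0)-\bar vs|\le\kappa/4$ on $[0,1]$.

On this event, by \eqref{eq:jumps}, an itinerary spending time $\tau$ outside $i_*$ has action at least $\bar v_{i_*}+\theta\tau-C$. Staying at $i_*$ gives at most $\bar v_{i_*}+C$. For large $\theta$, all optimal itineraries therefore have $\tau<1/2$, and any two of them are at $i_*$ at a common time. Exchanging their final parts gives
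\[
G_{0,1}(i,j')+G_{0,1}(i',j)\le G_{0,1}(i,j)+G_{0,1}(i',j').
\]
By symmetry this is an equality, which is the claim.
\end{proof}

\begin{theorem}\label{thm:rbm}
Under Assumption \ref{ass:sigma}, $Y$ has a unique stationary law $\pi(m,\Sigma)$ on $\Delta/\R$. Under this law each difference $y_j-y_i$, $i\ne j$, has a density. If $I=\{1,2\}$, the density of $z=y_2-y_1$ is proportional to
\begin{equation}\label{eq:two}
\exp\big(2(m_2-m_1)z/\sigma_{12}^2\big),\qquad -c_{21}\le z\le c_{12}.
\end{equation}
\end{theorem}

\begin{proof}
Extend $X$ to negative times. By Lemma \ref{lem:narrow} and independence, there are almost surely narrow places arbitrarily far in the past. Starting $Y$ before one of them defines a stationary process, with which every other solution eventually coincides modulo constants. This proves existence and uniqueness.

The difference $Y_j-Y_i$ is a continuous semimartingale with quadratic variation $\sigma_{ij}^2t$. By the occupation time formula it spends no time in a Lebesgue null set. Taking expectations in the stationary regime gives the density. For two states, $Y_2-Y_1$ is a Brownian motion with drift reflected at both ends of an interval, and \eqref{eq:two} is its stationary density.
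\end{proof}

\section{Equations with weak white noise forcing}

\subsection{Stochastic Burgers and Hamilton-Jacobi equations}

Let $U:\T\times\T^d\to\R$ and $F:\T^d\to\R^J$ be smooth, and let $W$ be a standard Brownian motion in $\R^J$. Fix the mean velocity $b\in\R^d$ and write $u=b+\nabla\psi$. Then \eqref{eq:burgers} becomes
\[
\partial_t\psi+\tfrac12|b+\nabla\psi|^2+U(t,x)-\alpha=\ep F(x)\cdot\dot W,
\]
where the constant $\alpha$ is fixed below. Put $L(t,x,v)=\frac12|v|^2-b\cdot v-U(t,x)+\alpha$ and
\[
A^\ep_{s,t}(\gamma)=\int_s^tL(\tau,\gamma,\dot\gamma)\,d\tau+\ep\int_s^tF(\gamma)\cdot dW .
\]
As in \cite{EKMS,IK}, the last integral is defined pathwise:
\begin{equation}\label{eq:parts}
\int_s^tF(\gamma)\cdot dW=F(\gamma(t))\cdot(W(t)-W(s))-\int_s^tDF(\gamma)\dot\gamma\cdot(W(\tau)-W(s))\,d\tau.
\end{equation}
Let $K^\ep_{s,t}(x,y)$ be the minimum of $A^\ep_{s,t}$ over curves from $x$ to $y$. It is continuous in $(x,y)$. The solution is given by the Lax-Oleinik formula
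\[
\psi(t,y)=\min_x\{\psi(s,x)+K^\ep_{s,t}(x,y)\}.
\]
At integer times this defines a Markov chain on $\X=C(\T^d)/\R$. One step is nonexpansive, and maps $\X$ into a compact set depending only on the noise. So stationary measures exist, by the Krylov-Bogolyubov argument.

We let $\mu_\ep$ be \emph{any} stationary measure; uniqueness is not needed. Our problem is to find the weak limits of $\mu_\ep$ as $\ep\to0$.

\subsection{The unperturbed problem}

We use the following facts from \cite{Ma91,Ma93,Mane,Be02}. Mather's constant $\alpha=\alpha(b)$ is the one for which the infimum of the mean action of closed curves is zero. With this choice, $K^0_{s,t}(x,y)$ is bounded and Lipschitz in all its variables for $t-s\ge1$, and the corresponding minimizers have bounded velocities.

The \emph{Aubry set} is the set of $(t,x)$ with $\liminf_nK^0_{t,t+n}(x,x)=0$. It contains the \emph{Mather set}, the projection of the supports of the minimizing measures. Orbits in the Mather set do not cross. A periodic orbit of the Aubry set lies in the Mather set and has zero action over a period.

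Suppose that the Mather set consists of finitely many periodic orbits, with a common period $q$. Let $\gamma_1,\dots,\gamma_N:\R\to\T^d$ be the distinct curves that they define, \emph{including all translates by integer times}. Put $a_i=\gamma_i(0)$. Since $K^0_{0,q}(a_i,a_i)=0$, the limits
\[
h_i(t,x)=\lim_{n\to\infty}K^0_{-nq,t}(a_i,x),\qquad \hh_i(t,x)=\lim_{n\to\infty}K^0_{t,nq}(x,a_i)
\]
are nonincreasing. They are continuous and $q$-periodic in $t$. We omit $t$ when $t=0$, and set
\[
c_{ij}=h_i(a_j)=\hh_j(a_i),\qquad \rho_i=h_i+\hh_i\ge0,\qquad h(x,y)=\min_i\{\hh_i(x)+h_i(y)\}.
\]
Concatenation of curves gives $c_{ii}=0$, the triangle inequality for $c$, and
\begin{equation}\label{eq:tri}
c_{ij}\le h_i+\hh_j,\qquad \hh_j\le\hh_i+c_{ij},\qquad h_i\le c_{ij}+h_j .
\end{equation}
In particular $h(x,a_i)=\hh_i(x)$ and $h(a_i,y)=h_i(y)$. Also, if $\gamma$ runs from $x$ at time $s$ to $y$ at time $s'$, where $s,s'\in q\mathbb Z$, then
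\begin{equation}\label{eq:rho}
\rho_i(t,\gamma(t))\le h_i(x)+A^0_{s,s'}(\gamma)+\hh_i(y),\qquad s\le t\le s'.
\end{equation}

The following lemma is standard (compare \cite{Be02}). We recall its proof in section \ref{sec:det}.

\begin{lemma}\label{lem:det}
(i) $K^0_{0,nq}\to h$ uniformly as $n\to\infty$.

(ii) If the Aubry set equals the Mather set, then $\rho_i(t,x)=0$ only for $x=\gamma_i(t)$. In particular the $c_{ij}$ satisfy \eqref{eq:costs}.
\end{lemma}

For a nonempty $I\subset\{1,\dots,N\}$ and $y$ in the corresponding polytope $\Delta$, define
\[
\Psi(y)=\min_{i\in I}\{y_i+h_i\}.
\]
This is the value at time $0$ of a $q$-periodic solution of the unperturbed equation. Since $\Psi(y)(a_i)=y_i$ for $i\in I$, the map $\Psi$ embeds $\Delta/\R$ in $\X$.

\subsection{The zero-noise limit}

We first dispose of the case where there is nothing to select.

\begin{lemma}\label{lem:dirac}
Suppose that for some $q$ and some $\psi_*\in\X$, every unperturbed solution satisfies $\psi(nq)\to\psi_*$ in $\X$. Then $\mu_\ep\to\delta_{\psi_*}$.
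\end{lemma}

\begin{proof}
The unperturbed time-one map is nonexpansive with relatively compact range. So the convergence is uniform in the initial condition. For fixed $n$, \eqref{eq:parts} gives $K^\ep_{0,nq}\to K^0_{0,nq}$ uniformly, almost surely. Use the stationarity of $\mu_\ep$, and let $\ep\to0$ and then $n\to\infty$.
\end{proof}

For the rest of this section we make the following assumption.

\begin{assumption}\label{ass:main}
(i) The Aubry set is the union of finitely many periodic orbits.

(ii) For $i\ne j$, the functions $F(\gamma_i(\cdot))$ and $F(\gamma_j(\cdot))$ are not identical.
\end{assumption}

Part (ii) holds whenever $F$ is injective. It says that the matrix
\begin{equation}\label{eq:Sigma}
\Sigma_{ij}=\frac1q\int_0^qF(\gamma_i(t))\cdot F(\gamma_j(t))\,dt
\end{equation}
satisfies Assumption \ref{ass:sigma}.

Fix a small $r>0$. Let $D_i[s,t]$ be the minimum of $A^\ep_{s,t}(\gamma)-A^\ep_{s,t}(\gamma_i)$ over the curves which agree with $\gamma_i$ at times $s$ and $t$, and stay within distance $r$ of it. Then $D_i\le0$, and $D_i$ decreases when the interval is enlarged. We define the \emph{gain} of $\gamma_i$ and the associated drift by
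\[
g_i(\ep)=-\E D_i[0,\ep^{-2}],\qquad m_i(\ep)=\max_jg_j(\ep)-g_i(\ep).
\]
The gains need not be bounded as $\ep\to0$.

\begin{proposition}\label{prop:gain}
If $t_\ep-\ep^{-2}$ is bounded, then $D_i[0,t_\ep]+g_i(\ep)\to0$ in $L^1$. Replacing $r$ by a smaller positive number changes $g_i(\ep)$ by $o(1)$.
\end{proposition}

We prove this in section \ref{sec:local}. Every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{eq:subseq}
m_i(\ep)\to m_i\in[0,\infty],\qquad i=1,\dots,N.
\end{equation}
The set $I=\{i:m_i<\infty\}$ is then nonempty. Let $G$ and $\pi(m,\Sigma)$ be the objects of section 2 for the restrictions of $c$, $m$ and $\Sigma$ to $I$.

\begin{proposition}\label{prop:kernel}
Assume \eqref{eq:subseq} and let $T>0$. There are integers $t_\ep$ with $\ep^2t_\ep\to T$, and constants $C_\ep$, such that $K^\ep_{0,t_\ep}-C_\ep$ converges in law in $C(\T^d\times\T^d)$ to
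\[
\mathcal K_T(x,y)=\min_{k,l\in I}\{\hh_k(x)+G_{0,T}(k,l)+h_l(y)\}.
\]
\end{proposition}

The proof is in section \ref{sec:kernel}. Combining this proposition with Lemma \ref{lem:narrow} gives the main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main}, along every sequence $\ep\to0$ satisfying \eqref{eq:subseq},
\[
\mu_\ep\to\Psi_*\pi(m,\Sigma)\qquad\text{weakly on }\X.
\]
The law of $\psi(n_\ep)$ has the same limit, for arbitrary initial conditions and integers $n_\ep$ with $\ep^2n_\ep\to\infty$.
\end{theorem}

\begin{proof}
Let $\varphi:\X\to[-1,1]$ be Lipschitz. For a continuous kernel $K$, let $\varphi^+(K)$ and $\varphi^-(K)$ be the supremum and the infimum over $\psi\in\X$ of
\[
\varphi\Big(\min_x\{\psi(x)+K(x,\cdot)\}\Big).
\]
Both are Lipschitz in $K$, and are unchanged when a constant is added to $K$. By the Markov property, $\int\varphi\,d\mu_\ep$ lies between $\E\varphi^-(K^\ep_{0,t_\ep})$ and $\E\varphi^+(K^\ep_{0,t_\ep})$. So does $\E\varphi(\psi(n_\ep))$ for small $\ep$. By Proposition \ref{prop:kernel}, these bounds converge to $\E\varphi^\pm(\mathcal K_T)$.

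Take $T$ an integer. With probability at least $1-(1-p_0)^T$, the interval $[0,T]$ is a narrow place. In that case $\mathcal K_T$ sends every $\psi$ to $\Psi(Y(T))$, where $Y$ is the stationary process. Hence $\E\varphi^\pm(\mathcal K_T)$ is within $2(1-p_0)^T$ of $\int\varphi\circ\Psi\,d\pi(m,\Sigma)$. Let $T\to\infty$.
\end{proof}

\section{Problems with a single orbit}

\subsection{Selection of subharmonic solutions}

Suppose that the Aubry set is one orbit of minimal period $q$. Then $N=q$, and we may take $\gamma_{i+1}=\gamma_i(\cdot+1)$, with indices modulo $q$.

\begin{proposition}\label{prop:equal}
In this case, under Assumption \ref{ass:main}, $m_i(\ep)\to0$ for all $i$.
\end{proposition}

\begin{proof}
Put $t=\ep^{-2}$. We have $D_i[0,t+1]\le D_i[1,t+1]$, and the right hand side has the law of $D_{i+1}[0,t]$. Proposition \ref{prop:gain} gives $g_i(\ep)\ge g_{i+1}(\ep)-o(1)$. Going round the cycle proves the claim.
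\end{proof}

\begin{theorem}\label{thm:single}
Suppose that Assumption \ref{ass:main} holds and that the Aubry set is one orbit of minimal period $q$. Then $\mu_\ep\to\Psi_*\pi(0,\Sigma)$ as $\ep\to0$, with $I=\{1,\dots,q\}$. If $q\ge2$, the limit has no atoms and is carried by solutions of minimal period exactly $q$. If $q=2$, it is the image under $\Psi$ of the uniform law on a segment.
\end{theorem}

\begin{proof}
Convergence follows from Proposition \ref{prop:equal} and Theorem \ref{thm:main}. The absence of atoms and the case $q=2$ follow from Theorem \ref{thm:rbm}.

Suppose that $\psi=\Psi(y)$ has a period $k<q$ dividing $q$. Since $K^0$ is bounded, periodicity in $\X$ implies periodicity in $C(\T^d)$. Hence
\[
\psi\big(\gamma_1((l+1)k)\big)-\psi\big(\gamma_1(lk)\big)\le A^0_{lk,(l+1)k}(\gamma_1),\qquad 0\le l<q/k.
\]
Both sides sum to zero over $l$, so equality holds throughout. In particular $y_{k+1}-y_1=A^0_{0,k}(\gamma_1)$. This event has probability zero by Theorem \ref{thm:rbm}.
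\end{proof}

\subsection{Generic forces on the circle}

Let $d=1$. We recall the results that we need. The function $\alpha$ is convex and $C^1$, and $\alpha'(b)$ is the rotation number of the minimizing orbits. If $\alpha'(b)$ is irrational, there is a unique $1$-periodic solution in $\X$ (E \cite{E}, Sobolevskii \cite{Sob}), and it attracts all solutions (\cite{Be02,BR}).

For $p/q$ in lowest terms, the \emph{plateau} $\{b:\alpha'(b)=p/q\}$ is a compact interval. For $b$ in it, the Mather set consists of the minimizers of the action among closed curves of type $(p,q)$, that is, of degree $p$ and period $q$ (\cite{Bangert,Ma91}). These minimizers do not depend on $b$. Mather \cite{Ma90} proved that the plateau has nonempty interior unless they fill the circle, and that each irrational rotation number occurs for only one $b$.

Call $U$ \emph{simple} if, for every $p/q$, the minimizer of type $(p,q)$ is unique up to integer time translation. The interiors of the plateaus then form an open dense subset of $\R$. The next lemma is a case of Ma\~n\'e's genericity results \cite{Mane}.

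\begin{lemma}\label{lem:generic}
Simple potentials form a residual subset of $C^\infty(\T^2)$.
\end{lemma}

\begin{proof}
Fix $p/q$ and $n$. Consider the potentials for which any two minimizers are at uniform distance less than $1/n$, up to integer translation. By compactness of minimizers, this set is open. It is dense, because subtracting from $U$ a small nonnegative function which vanishes exactly on the graph of one minimizer makes that minimizer unique. Intersect over $p/q$ and $n$.
\end{proof}

\begin{proposition}\label{prop:plateau}
Let $U$ be simple and let $b$ belong to the plateau of $p/q$.

(i) If $b$ is an interior point, the Aubry set is the minimizing orbit of type $(p,q)$.

(ii) If $b$ is an endpoint, then $h(x,y)=\hh_1(x)+h_1(y)$.
\end{proposition}

\begin{proof}
All actions are computed at $b$. For a closed curve $\xi$ of degree $k$ and period $T$, put $e(\xi)=k-Tp/q$. If $b'$ is in the same plateau, the action of $\xi$ at $b'$ equals
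\begin{equation}\label{eq:shift}
A^0(\xi)-(b'-b)e(\xi),
\end{equation}
so this quantity is nonnegative. If $b'$ is outside the plateau, then $\alpha(b')>\alpha(b)+(b'-b)p/q$, so \eqref{eq:shift} is negative for some $\xi$.

(i) Let $(t,x)$ be in the Aubry set, and take closed curves $\xi$ through it with actions tending to zero. Using $b'$ on both sides of $b$, we get $e(\xi)\to0$. Since $qe(\xi)$ is an integer, eventually $\xi$ has type $(np,nq)$ for some $n$.

We now use Aubry's rearrangement. Lift $\xi$ to $\R$, and sort the $n$ functions $\xi(\cdot+jq)-jp$, $0\le j<n$, in increasing order at each time. This gives $n$ curves of type $(p,q)$. Their actions are nonnegative and add up to $A^0(\xi)$, and one of them passes through $(t,x)$. In the limit we obtain a curve of type $(p,q)$ through $(t,x)$ with zero action. It is a minimizer, which proves (i).

(ii) We treat the right endpoint; the left one is symmetric. Number the lifts of $\gamma_1,\dots,\gamma_q$ increasingly as $\tilde\gamma_l$, $l\in\mathbb Z$, so that $\tilde\gamma_{l+q}=\tilde\gamma_l+1$. For this proof only, label the $\gamma_i$ in the same order. Put $S=\sum_{l=1}^qc_{l,l+1}$, with indices modulo $q$.

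For $b'>b$, choose $\xi$ making \eqref{eq:shift} negative. Repeating it if necessary, we may assume that $q$ divides $T$. Then $e=e(\xi)$ is a positive integer, and the lift of $\xi$ meets $\tilde\gamma_j,\tilde\gamma_{j+1},\dots,\tilde\gamma_{j+eq}$ at some times $t_0<t_1<\dots<t_{eq}=t_0+T$.

The function $f_l(t)=A^0_{0,t}(\gamma_l)$ is $q$-periodic. A curve from $\gamma_l(t)$ to $\gamma_{l+1}(t')$ has action at least $c_{l,l+1}-f_l(t)+f_{l+1}(t')$, as one sees by extending it along the two orbits. Summing over the pieces of $\xi$ gives
\[
eS\le A^0(\xi)<(b'-b)e.
\]
Letting $b'\downarrow b$, we get $S\le0$. By the triangle inequality, $c_{1j}+c_{j1}\le S\le0$ for all $j$. Then \eqref{eq:tri} gives $\hh_1(x)+h_1(y)\le\hh_j(x)+h_j(y)$.
\end{proof}

\begin{theorem}\label{thm:circle}
Let $d=1$ and let $F$ be injective, for instance $F(x)=(\cos2\pi x,\sin2\pi x)$. For all $U$ in a residual subset of $C^\infty(\T^2)$, and for every $b\in\R$, the measures $\mu_\ep$ converge as $\ep\to0$.

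If $b$ is interior to the plateau of $p/q$ with $q\ge2$, the limit is $\Psi_*\pi(0,\Sigma)$. It has no atoms and is carried by solutions of minimal period $q$. For all other $b$, the limit is the Dirac mass at the unique $1$-periodic solution.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generic} we may take $U$ simple. For irrational rotation numbers apply Lemma \ref{lem:dirac}. In the interior of a plateau with $q\ge2$, apply Proposition \ref{prop:plateau}(i) and Theorem \ref{thm:single}.

In the remaining cases $h(x,y)=\hh_1(x)+h_1(y)$, by Proposition \ref{prop:plateau}(ii) or because $N=1$. By Lemma \ref{lem:det}(i), every solution converges to $h_1$ along multiples of $q$. So $h_1$ is the unique $1$-periodic solution, and Lemma \ref{lem:dirac} applies.
\end{proof}

The viscous equation has a unique attracting solution for each $b$, and it is $1$-periodic (\cite{JKM,Be05}). Every vanishing viscosity limit is therefore $1$-periodic. Inside the plateaus with $q\ge2$, the zero-noise limit gives such solutions zero mass.

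\section{Problems with competing orbits}

\subsection{Nondegenerate orbits}

We call $\gamma_i$ \emph{nondegenerate} if the second variation
\[
Q_i(z)=\int_\R\big(|\dot z|^2-D_x^2U(t,\gamma_i(t))z\cdot z\big)\,dt
\]
is coercive on $H^1(\R;\R^d)$. Let $\mathcal G_i(t,t')$ then be the Green function on $\R$ of the operator $-d^2/dt^2-D_x^2U(t,\gamma_i(t))$.

\begin{proposition}\label{prop:green}
Under Assumption \ref{ass:main}, if $\gamma_i$ is nondegenerate, then
\[
g_i(\ep)\to g_i^0:=\frac1{2q}\int_0^q\operatorname{tr}\big(DF(\gamma_i(t))\,\mathcal G_i(t,t)\,DF(\gamma_i(t))^{\top}\big)\,dt.
\]
\end{proposition}

We prove this in section \ref{sec:green}. Together with Theorem \ref{thm:main}, it gives the following.

\begin{theorem}\label{thm:nondeg}
Suppose that Assumption \ref{ass:main} holds and that all the orbits are nondegenerate. Then $\mu_\ep\to\Psi_*\pi(m,\Sigma)$ as $\ep\to0$, with $I=\{1,\dots,N\}$ and $m_i=\max_jg_j^0-g_i^0$.
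\end{theorem}

For example, let $b=0$, and let $U=U(x)$ have nondegenerate global maxima $a_1,\dots,a_N$ with distinct values $F(a_i)$. Then
\[
\Sigma_{ij}=F(a_i)\cdot F(a_j),\qquad g_i^0=\tfrac14\operatorname{tr}\big(DF(a_i)(-D^2U(a_i))^{-1/2}DF(a_i)^\top\big).
\]
For $N=2$, the limiting density of $z=\psi(a_2)-\psi(a_1)$ on $[-c_{21},c_{12}]$ is proportional to
\[
\exp\big(2(g_1^0-g_2^0)z/|F(a_1)-F(a_2)|^2\big).
\]
Vanishing viscosity selects a single $h_i$ when one maximum minimizes $\operatorname{tr}(-D^2U)^{1/2}$ (\cite{AIPS}). The zero-noise limit involves all the maxima, whatever their Hessians.

\subsection{A force without a zero-noise limit}

Let $d=1$, $b=0$ and $F(x)=(\cos2\pi x,\sin2\pi x)$. Let $U=U(x)\le0$ vanish exactly at $a_1=0$ and $a_2=1/2$. Then $\alpha=0$, and Assumption \ref{ass:main} holds with $q=1$ and $\gamma_i\equiv a_i$. We take $r\le1/8$. As in \cite{LTY} for the viscous problem, we make the two maxima prevail alternately.

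\begin{lemma}\label{lem:flat}
There are absolute constants $c_0,C_0>0$ such that the following holds for $0<\ell\le r$, and for $\ep$ smaller than a constant depending only on $\ell$.

(i) If $U(x)\ge-\ep^2$ for $|x-a_i|\le\ell$, then $g_i(\ep)\ge c_0(\ell/\ep)^{2/3}-1$.

(ii) If $U(x)\le-\eta<0$ for $\ell\le|x-a_i|\le1/8$, then
\[
g_i(\ep)\le C_0(\ell/\ep)^{2/3}+C_0\eta^{-1}(\ep/\ell)^{2/3}.
\]
\end{lemma}

The proof is in section \ref{sec:flat}.

\begin{theorem}\label{thm:counter}
There is $U\in C^\infty(\T)$ as above for which the two distinct measures $\delta_{h_1}$ and $\delta_{h_2}$ are both limit points of $\mu_\ep$ as $\ep\to0$.
\end{theorem}

\begin{proof}
Write $a_n$ for $a_1$ or $a_2$ according to the parity of $n$, and likewise $g_n$. Choose $\lambda\in(0,1/2)$ with $C_0(2\lambda)^{2/3}\le c_0/2$, and put $\ell_n=\lambda^n/8$. The sets
\[
E_n=\{|x-a_n|\le\ell_n\}\cup\{|x-a_{n+1}|\le\ell_{n+1}\}
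\]
decrease to $\{a_1,a_2\}$. Let $\chi_n:\T\to[0,1]$ be smooth and vanish exactly on $E_n$. We take $U=-\sum_{n\ge1}\eta_n\chi_n$, choosing the positive numbers $\eta_1,\ep_1,\eta_2,\ep_2,\dots$ in this order.

Given $\eta_n$, there is $\eta_n'>0$ such that $\eta_n\chi_n\ge\eta'_n$ for $2\ell_{n+1}\le|x-a_{n+1}|\le1/8$. Choose $\ep_n<1/n$ so small that Lemma \ref{lem:flat} applies to the radii $\ell_n$ and $2\ell_{n+1}$, and
\[
\tfrac12c_0(\ell_n/\ep_n)^{2/3}-1-C_0(\eta_n')^{-1}(\ep_n/2\ell_{n+1})^{2/3}\ge n.
\]
Choose the later coefficients so small that $\sum_{k>n}\eta_k\le\ep_n^2$ and $\eta_k\|\chi_k\|_{C^k}\le2^{-k}$.

Then $U$ is smooth, vanishes exactly at $a_1$ and $a_2$, and satisfies $U\ge-\ep_n^2$ on $E_n$. As soon as $\ell_n\le r$, Lemma \ref{lem:flat} gives $g_n(\ep_n)-g_{n+1}(\ep_n)\ge n$. So \eqref{eq:subseq} holds with $I=\{1\}$ along odd $n$, and with $I=\{2\}$ along even $n$. Now apply Theorem \ref{thm:main}. Finally, $h_1\ne h_2$ in $\X$ because $c_{12}+c_{21}>0$.
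\end{proof}

\section{Proofs of technical results}

\subsection{Proof of Lemma \ref{lem:det}}\label{sec:det}

(i) The monotone limits defining $h_i$ and $\hh_i$ are uniform, by the Lipschitz bound. Passing through $a_i$ at a middle time gives $\limsup_nK^0_{0,nq}\le h$, uniformly.

For the converse, recall that the occupation measures of minimizers on longer and longer intervals accumulate only on minimizing measures. So, given $\eta>0$, for large $n$ every minimizer on $[0,nq]$ comes within $\eta$ of some $a_i$ at a time $kq$ with $0<k<n$. By the Lipschitz bound and monotonicity,
\[
K^0_{0,nq}(x,y)\ge K^0_{0,kq}(x,a_i)+K^0_{kq,nq}(a_i,y)-C\eta\ge h(x,y)-C\eta.
\]

(ii) If $\rho_i(t,x)=0$, there are closed curves in $(\R/q\mathbb Z)\times\T^d$ through $(0,a_i)$ and $(t,x)$ with arbitrarily small action and arbitrarily long period. So the zero set of $\rho_i$ lies in the Aubry set, which is the disjoint union of the graphs of the $\gamma_j$.

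By \eqref{eq:rho}, $\rho_i$ is uniformly small along these closed curves. By compactness, they stay in a small neighbourhood of the union of the graphs. Being connected, they stay near the graph of $\gamma_i$. Hence $x=\gamma_i(t)$. In particular $c_{ij}+c_{ji}=\rho_i(0,a_j)>0$ for $j\ne i$. \qed

\subsection{Estimates on blocks}\label{sec:blocks}

Let $R=q\lceil\log(1/\ep)\rceil$, and call $[lR,(l+1)R]$ the block $l$. The kernels $K_l=K^\ep_{lR,(l+1)R}$ are independent and identically distributed. Put $\delta_l=\sup|K_l-h|$.

Let $\Omega_\ep$ be the event that the oscillation of $W$ is at most $\ep^{-1/2}$ on every block $l$ with $0\le l\le\ep^{-3}$. Its complement has probability $O(\ep^k)$ for every $k$. Since $|v|\le L+C$, formula \eqref{eq:parts} shows that on $\Omega_\ep$ every curve on one of these blocks satisfies
\[
|A^\ep(\gamma)-A^0(\gamma)|\le C\ep^{1/2}\big(A^0(\gamma)+CR\big).
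\]
By Lemma \ref{lem:det}(i), there is therefore a deterministic $\delta=\delta(\ep)\to0$ such that, on $\Omega_\ep$ and for these blocks,
\begin{equation}\label{eq:good}
\delta_l\le\delta,\qquad A^0(\gamma)\le h(x,y)+\delta\ \text{ for every minimizer $\gamma$ of }K_l(x,y).
\end{equation}

On a unit interval where $W$ has oscillation $\omega$, every curve has action at least $-C(1+\omega^2)$, and a shortest segment has action at most $C(1+\omega)$. Hence $\|\delta_l\|_{L^2}\le CR$. With \eqref{eq:good} this gives $\E\delta_0\to0$.

Suppose that the minima defining $h(x,z)$ and $h(z,y)$ are both attained at the index $i$. Comparing each kernel with $h$, we obtain
\begin{equation}\label{eq:surgery}
K_{l-1}(x,a_i)+K_l(a_i,y)\le K_{l-1}(x,z)+K_l(z,y)-\rho_i(0,z)+2\delta_{l-1}+2\delta_l.
\end{equation}

Let $V_i=\{x:\rho_i(0,x)\le r_0\}$, where $2r_0=\min_{j\ne k}(c_{jk}+c_{kj})$; take $r_0=1$ if $N=1$. For $x,y\in V_i$ and $j\ne i$, \eqref{eq:tri} gives
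\[
\hh_j(x)+h_j(y)-\hh_i(x)-h_i(y)\ge c_{ij}+c_{ji}-\rho_i(0,x)-\rho_i(0,y)\ge0.
\]
So the minimum defining $h$ is attained at $i$ on $V_i\times V_i$. The radius $r$ in the definition of $D_i$ is any number such that the ball of radius $r$ about $a_i$ lies in $V_i$ for every $i$.

\subsection{Proof of Proposition \ref{prop:gain}}\label{sec:local}

Define $S_i(k,k)=0$ and, for $k<n$,
\[
S_i(k,n)=\min\Big\{\sum_{l=k}^{n-1}K_l(x_l,x_{l+1}):\ x_k=x_n=a_i,\ x_l\in V_i\Big\}.
\]
By concatenation and \eqref{eq:surgery}, for $k<l<n$,
\begin{equation}\label{eq:add}
S_i(k,n)\le S_i(k,l)+S_i(l,n)\le S_i(k,n)+2\delta_{l-1}+2\delta_l.
\end{equation}
Also $|S_i(l,l+1)|\le\delta_l$. The action of $\gamma_i$ itself on $[0,lR]$ is
\[
M_i(l)=\ep\int_0^{lR}F(\gamma_i)\cdot dW.
\]
Fix $T>0$, and consider only indices up to $n_T=\lceil T/(\ep^2R)\rceil$.

\emph{Localization.} Work on $\Omega_\ep$, and let $\gamma$ be a curve realizing $S_i(k,n)$, with $x_l=\gamma(lR)$. By minimality and \eqref{eq:surgery}, $\rho_i(0,x_l)\le4\delta$ for all $l$. On block $l$, \eqref{eq:rho} and \eqref{eq:good} then give
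\[
\rho_i(t,\gamma(t))\le\rho_i(0,x_l)+\rho_i(0,x_{l+1})+\delta\le9\delta.
\]
By Lemma \ref{lem:det}(ii), there is a deterministic $\eta(\ep)\to0$ such that
\begin{equation}\label{eq:close}
\operatorname{dist}(\gamma(t),\gamma_i(t))\le\eta(\ep)\qquad\text{for all }t\in[kR,nR].
\end{equation}

\emph{The mean.} Put $e(n)=\E S_i(0,n)\le0$. By \eqref{eq:add}, $e$ is subadditive and $e-4\E\delta_0$ is superadditive. By Fekete's lemma there is $\hat g_i=\hat g_i(\ep)\ge0$ such that
\begin{equation}\label{eq:mean}
0\le e(n)+n\ep^2R\,\hat g_i\le4\E\delta_0\qquad\text{for all }n.
\end{equation}
Taking $n=1$ shows that $\ep^2R\,\hat g_i\to0$.

\emph{The variance.} The variable $S_i(0,n)-M_i(n)$ is a minimum of affine functions of $W$, and is Lipschitz in the Cameron-Martin directions. It is therefore almost surely differentiable in these directions. Its derivative is $\ep(F(\gamma(t))-F(\gamma_i(t)))$, where $\gamma$ is any minimizer. The Gaussian Poincar\'e inequality (see \cite{Bogachev}, Chapter 5) and \eqref{eq:close} give
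\[
\operatorname{Var}\big(S_i(0,n)-M_i(n)\big)\le C\ep^2nR\big(\eta(\ep)^2+\PP(\Omega_\ep^c)\big).
\]
Put $\hat S(k,n)=S_i(k,n)-M_i(n)+M_i(k)+(n-k)\ep^2R\,\hat g_i$. Together with \eqref{eq:mean} and stationarity, we get
\begin{equation}\label{eq:L2}
\max_{0\le k\le n\le n_T}\E\hat S(k,n)^2\to0.
\end{equation}

\emph{Conclusion.} We have $0\ge D_i[0,nR]\ge S_i(0,n)-M_i(n)$. By \eqref{eq:close}, the second inequality is an equality on $\Omega_\ep$ for small $\ep$. The last variable has $L^2$ norm at most $CnR$, so the contribution of $\Omega_\ep^c$ tends to zero in $L^1$.

Now bracket $t_\ep$ between consecutive multiples of $R$. The monotonicity of $D_i$, \eqref{eq:L2} with $T=2$, and $\ep^2R\hat g_i\to0$ show that $D_i[0,t_\ep]+\hat g_i\to0$ in $L^1$. In particular
\begin{equation}\label{eq:ghat}
g_i(\ep)=\hat g_i(\ep)+o(1).
\end{equation}
Since $\hat g_i$ does not depend on $r$, the proposition follows. \qed

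\subsection{Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}

Put $P_i(l)=S_i(0,l)$, and extend $P_i$ to real arguments by linear interpolation.

\emph{Step 1: convergence of the driving path.} We claim that for every $T$,
\begin{equation}\label{eq:max}
\max_{l\le n_T}|\hat S(0,l)|\to0\quad\text{in probability}.
\end{equation}
This is Ottaviani's argument. Fix $\lambda>0$, and let $\tau$ be the first $l$ with $|\hat S(0,l)|>3\lambda$. The event $\{\tau=l\}$ is independent of $\hat S(l,n_T)$. For small $\ep$, \eqref{eq:L2} shows that $|\hat S(l,n_T)|\le\lambda$ with probability at least $1/2$. If both events and $\Omega_\ep$ occur, then \eqref{eq:add} gives $|\hat S(0,n_T)|>2\lambda-4\delta>\lambda$. Hence
\[
\tfrac12\PP(\tau\le n_T)\le\PP\big(|\hat S(0,n_T)|>\lambda\big)+\PP(\Omega_\ep^c)\to0.
\]

The vector $M(l)$ is a Gaussian random walk whose steps have covariance $\ep^2R\,\Sigma$. By \eqref{eq:max}, the path
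\[
Z^\ep_i(s)=P_i\big(s/(\ep^2R)\big)+\hat g_is
\]
therefore converges in law, locally uniformly, to a centred Brownian motion with covariance $\Sigma$.

\emph{Step 2: lower bound.} Let $n=\lfloor T/(\ep^2R)\rfloor$ and $t_\ep=nR$, and work on $\Omega_\ep$. In this step and the next, $G^{\delta}_{0,n}$ is computed from the path $P$ on $\{1,\dots,N\}$.

Let $x=x_0,\dots,x_n=y$ be the positions at times $lR$ of a minimizer for $K^\ep_{0,t_\ep}(x,y)$. Label block $l$ with an index at which the minimum defining $h(x_l,x_{l+1})$ is attained. If blocks $l-1$ and $l$ have the same label $i$, then \eqref{eq:surgery} and minimality give $\rho_i(0,x_l)\le4\delta$. So $x_l\in V_i$ for small $\ep$.

Consider a maximal run of blocks $k,\dots,k'-1$ with label $i$. Its first block satisfies
\[
K_k(x_k,x_{k+1})\ge\hh_i(x_k)+h_i(x_{k+1})-\delta\ge\hh_i(x_k)+K_k(a_i,x_{k+1})-2\delta,
\]
and its last block satisfies the symmetric inequality. So the action of the run is at least
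\[
\hh_i(x_k)+S_i(k,k')+h_i(x_{k'})-4\delta.
\]
This also holds for a run of one block, because $|S_i(k,k+1)|\le\delta$.

By \eqref{eq:add}, $S_i(k,k')\ge P_i(k')-P_i(k)$. Where a run with label $i$ meets a run with label $j$, we use $h_i+\hh_j\ge c_{ij}$. Summing over the runs gives
\begin{equation}\label{eq:lower}
K^\ep_{0,t_\ep}(x,y)\ge\min_{i,j}\{\hh_i(x)+G^{-4\delta}_{0,n}(i,j)+h_j(y)\}-4\delta.
\end{equation}

\emph{Step 3: upper bound.} On $\Omega_\ep$, the definition of $h$ gives, for all points $x',z,y'$ and all $j$,
\begin{equation}\label{eq:ends}
\begin{aligned}
K_l(x',z)&\le\hh_j(x')+K_l(a_j,z)+2\delta,\\
K_l(z,y')&\le K_l(z,a_j)+h_j(y')+2\delta.
\end{aligned}
\end{equation}
Put $y_j(0)=\hh_j(x)$, and $y_j(l)=K^\ep_{0,lR}(x,a_j)$ for $l\ge1$. From \eqref{eq:tri}, \eqref{eq:add} and \eqref{eq:ends}, for $l\le l'$,
\begin{gather*}
y_j(l')\le y_j(l)+P_j(l')-P_j(l)+4\delta,\qquad y_j(l)\le y_i(l)+c_{ij}+2\delta,\\
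K^\ep_{0,t_\ep}(x,y)\le y_j(n)+h_j(y)+2\delta.
\end{gather*}
Moreover $|P_j(l+1)-P_j(l)|\le5\delta$ by \eqref{eq:add}. Given any itinerary on $[0,n]$, round its times down to integers. This changes each increment of $P$ by at most $10\delta$. Applying the three inequalities along the rounded itinerary gives
\begin{equation}\label{eq:upper}
K^\ep_{0,t_\ep}(x,y)\le\min_{i,j}\{\hh_i(x)+G^{16\delta}_{0,n}(i,j)+h_j(y)\}+16\delta.
\end{equation}

\emph{Step 4: passage to the limit.} Change time by $s=\ep^2Rl$, and add $s\max_j\hat g_j$ to every coordinate of $P$. This adds the same constant to the action of every itinerary; we take $C_\ep$ to be minus that constant. The driving path becomes
\[
Z_i^\ep(s)+(\max_j\hat g_j-\hat g_i)s.
\]
Its drifts are nonnegative, and converge to $m_i$ by \eqref{eq:subseq} and \eqref{eq:ghat}.

By Step 1, the Skorokhod representation theorem and Lemma \ref{lem:cont}, the right hand sides of \eqref{eq:lower} and \eqref{eq:upper}, less $C_\ep$, converge jointly in law to the same kernel
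\[
\min_{i,j}\ \min_{k,l\in I}\{\hh_i(x)+c_{ik}+G_{0,T}(k,l)+c_{lj}+h_j(y)\}.
\]
By \eqref{eq:tri}, this kernel is $\mathcal K_T$. Since $\PP(\Omega_\ep)\to1$, the proof is complete. \qed

\subsection{Proof of Proposition \ref{prop:green}}\label{sec:green}

Put $T=\ep^{-2}$. Write competing curves as $\gamma_i+z$, with $z\in H^1_0(0,T)$ and $|z|\le r$. Since $\gamma_i$ solves the Euler-Lagrange equation,
\[
A^\ep(\gamma_i+z)-A^\ep(\gamma_i)=\tfrac12Q_i(z)+O(r)\|z\|_{L^2}^2+\ep B(z)+\ep\int_0^TE\cdot dW,
\]
where
\[
B(z)=\int_0^TDF(\gamma_i)z\cdot dW,\qquad E=F(\gamma_i+z)-F(\gamma_i)-DF(\gamma_i)z.
\]
We have $|E|+|\dot E|\le C(|z|^2+|z||\dot z|)$, and $E$ vanishes at both endpoints. Let $\zeta$ be the stationary solution of $d\zeta=-\zeta\,dt+dW$. Then
\[
\int_0^TE\cdot dW=\int_0^T(E-\dot E)\cdot\zeta\,dt,
\]
and $\ep\sup_{[0,T]}|\zeta|\to0$ in probability. By coercivity, with probability tending to one, the difference of actions lies between $\frac12(1\pm Cr)Q_i(z)+\ep B(z)$ for all such $z$.

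Let $z_*$ minimize $\frac12Q_i+\ep B$ on $H_0^1(0,T)$, and let $-\Lambda=-\frac12Q_i(z_*)$ be the minimum. If $(e_k)$ is a $Q_i$-orthonormal basis, then $\Lambda=\frac12\ep^2\sum_kB(e_k)^2$. With $\mathcal G^T$ the Dirichlet Green function on $[0,T]$, it follows that
\[
\E\Lambda=\frac1{2T}\int_0^T\operatorname{tr}\big(DF(\gamma_i)\,\mathcal G^T(t,t)\,DF(\gamma_i)^\top\big)\,dt.
\]
For $v\in\R^d$ we have $\mathcal G^T(t,t)v\cdot v=\sup_z\{2v\cdot z(t)-Q_i(z)\}$. By this formula and periodicity, $\mathcal G^T(t,t)$ is bounded, and $\mathcal G^T(t,t)-\mathcal G_i(t,t)\to0$ as $\min(t,T-t)\to\infty$. So $\E\Lambda\to g_i^0$.

The Gaussian vector $(\ep B(e_k))_k$ has covariance operator of norm at most $C\ep^2$. Hence $\operatorname{Var}\Lambda\le C\ep^2\E\Lambda\to0$.

It remains to check that $z_*$ is small. By coercivity, $\|\mathcal G^T(t,\cdot)\|_{H^1}\le C$. So $z_*(t)$ is a centred Gaussian vector with variance at most $C\ep^2$. Also $|z_*(t)-z_*(t')|\le C(\Lambda|t-t'|)^{1/2}$. A union bound on a grid of mesh $\ep$ shows that $\sup|z_*|\to0$ in probability.

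Thus $z_*/(1+Cr)$ is an admissible competitor, and with probability tending to one,
\[
-\frac{\Lambda}{1-Cr}\le D_i[0,T]\le-\frac{\Lambda}{1+Cr}.
\]
Proposition \ref{prop:gain} now gives $\limsup|g_i(\ep)-g_i^0|\le Cr$, and allows us to let $r\to0$. \qed

\subsection{Proof of Lemma \ref{lem:flat}}\label{sec:flat}

In this proof all the constants are absolute.

(i) Divide $[0,\ep^{-2}]$ into intervals of length $\tau$ and a shorter remainder, on which the curve stays at $a_i$. On each full interval $[t_0,t_0+\tau]$, use the better of the two curves
\[
a_i\pm\ell\sin\big(\pi(t-t_0)/\tau\big).
\]
Both have kinetic action $\pi^2\ell^2/(4\tau)$. Their noise terms $N^\pm$ are centred Gaussian variables, and $|F(a_i+z)-F(a_i-z)|=2|\sin2\pi z|$. Hence
\[
\E\min(N^+,N^-)=-\tfrac12\E|N^+-N^-|\le-c_1\ep\ell\sqrt\tau
\]
for some $c_1>0$.

Take $\tau=C(\ell/\ep)^{2/3}$, with $C$ so large that the kinetic action is at most $\frac12c_1\ep\ell\sqrt\tau$. For small $\ep$ there are at least $\ep^{-2}/(2\tau)$ full intervals. The potential contributes at most $1$ in total. So $g_i(\ep)\ge\frac14c_1\ell\ep^{-1}\tau^{-1/2}-1$, which proves (i).

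(ii) Put $\tau=(\ell/\ep)^{2/3}$, and let $\zeta$ be the stationary solution of $d\zeta=-\tau^{-1}\zeta\,dt+dW$, so that $\E|\zeta|^2=\tau$. For an admissible curve $a_i+z$, put $E=F(a_i+z)-F(a_i)$. Then
\[
\int E\cdot dW=\int(E/\tau-\dot E)\cdot\zeta\,dt.
\]
So the difference of actions is at least the integral of
\[
\tfrac12\dot z^2-2\pi\ep|\dot z||\zeta|-2\pi\ep|z||\zeta|/\tau-U(a_i+z).
\]
Distinguishing the cases $|z|\le\ell$ and $|z|>\ell$, and completing squares, we bound this from below by
\[
-C\big(\ep^2|\zeta|^2+\ep\ell|\zeta|/\tau+\ep^2|\zeta|^2/(\eta\tau^2)\big).
\]
This bound does not depend on the curve. Integrating over $[0,\ep^{-2}]$ and taking expectations gives
\[
g_i(\ep)\le C\big(\tau+\ell\ep^{-1}\tau^{-1/2}+(\eta\tau)^{-1}\big),
\]
which is (ii). \qed

\end{document}
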